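\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\title[Rationality and non-rationality of proper holomorphic maps]{Rationality and non-rationality of proper holomorphic maps between bounded symmetric domains of the first kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The main theorem of S.-Y. Kim, arXiv:2305.01875, asserts that a proper holomorphic map $f:D_{p,q}\to D_{p',q'}$, $q,q'\geq 2$, which is $C^2$ up to the boundary and preserves Shilov boundaries has a proper rational factor, and is itself rational if $p>q$. We show that both assertions are false. The second fails because, for every $k$, there are non-rational proper holomorphic maps between balls of class $C^k$ up to the boundary. We also give short proofs of corrected statements. If $p>q$, regularity $C^{p'-q'+1}$ implies rationality. For all $p\geq q\geq2$, the map has a rational part along a rationally varying decomposition of $\C^{q'}$.
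\end{abstract}

\maketitle

\section{Introduction}

This paper asks when a proper holomorphic map between bounded symmetric domains of the first kind is rational, that is, when it extends meromorphically to the compact dual.

For balls the answer depends on boundary regularity. L\o w \cite{L85}, Forstneri\v c \cite{F86} and Dor \cite{Do90} constructed non-rational proper maps, which can be continuous on the closed ball, and Stens\o nes \cite{St96} obtained H\"older continuous examples. Huang \cite{H99} proved that $C^2$ maps of small codimension are equivalent to linear ones. See \cite{HP26} for H\"older maps with many symmetries. The basic result in arbitrary codimension is due to Forstneri\v c \cite{F89}.

\begin{Thm}\label{Fo}
Let $N>n\geq2$. A proper holomorphic map $\B^n\to\B^N$ of class $C^{N-n+1}$ up to the boundary is rational.
\end{Thm}

In higher rank, Tsai \cite{Ts93} proved total geodesy when the rank does not increase, and Kim--Mok--Seo \cite{KMS} obtained a totally geodesic factor when the rank difference is small. For maps preserving Shilov boundaries, see Kim--Zaitsev \cite{KZ13} and Gao \cite{G26}.

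Kim \cite[Theorem 1.2]{K23} stated the following result, with no restriction on the rank difference. Let $f:D_{p,q}\to D_{p',q'}$, $q,q'\geq2$, be proper and holomorphic. Assume that $f$ extends $C^2$ to an open set $U$ meeting the Shilov boundary $S_0(D_{p,q})$, and that it sends $S_0(D_{p,q})\cap U$ into $S_0(D_{p',q'})$. The assertions are:
\begin{itemize}
\item[(A)] $f=\imath\circ(F_1\times F_2)$, where $F_1:D_{p,q}\to\Omega_1'$ is proper and rational, $F_2:D_{p,q}\to\Omega_2'$ is not proper, and $\imath$ is a holomorphic totally geodesic isometric embedding of a product $\Omega_1'\times\Omega_2'$ of bounded symmetric domains into $D_{p',q'}$;
\item[(B)] if $p>q$, then $f$ is rational.
\end{itemize}

We set out to give a simpler proof of this theorem. We do not give one, because \emph{both assertions are false}.

\begin{Thm}\label{counter}
Let $p\geq q\geq2$ and $k\geq2$. For some $p'$ there is a proper holomorphic map $f:D_{p,q}\to D_{p',pq}$, of class $C^k$ on $\overline D_{p,q}$ and sending Shilov boundary into Shilov boundary, which is not rational and is not of the form {\rm(A)}, even if $\Omega_2'$ is allowed to be a point. If $p=q$, one can take $p'=q^2+1$ and $f$ holomorphic near $\overline D_{q,q}$.
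\end{Thm}

For $p=q$ the example is explicit, and Section \ref{sec-counter} verifies it without using Sections 3--5. For $p>q$ it depends on the next theorem, which to our knowledge is new. It shows that no fixed finite order of differentiability can replace $N-n+1$ in Theorem \ref{Fo}.

\begin{Thm}\label{ball}
For all $n\geq2$ and $k\geq1$ there are $N$ and a proper holomorphic map $g:\B^n\to\B^N$, with $g(0)=0$, which is of class $C^k$ on $\overline{\B}{}^n$ and is not rational.
\end{Thm}

Assertion (B) becomes true if the regularity grows with the target, and then properness is not needed.

\begin{Thm}\label{rational}
Let $p>q\geq1$ and let $f:D_{p,q}\to D_{p',q'}$ be holomorphic. Suppose that $f$ extends $C^{p'-q'+1}$ to an open set $U$ meeting $S_0(D_{p,q})$ and sends $S_0(D_{p,q})\cap U$ into $S_0(D_{p',q'})$. Then $f$ is rational.
\end{Thm}

We have not optimized the order $p'-q'+1$. By Theorem \ref{counter}, no finite order depending only on $p$ and $q$ suffices.

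In place of (A) we prove the following, under hypotheses weaker than those of \cite{K23}. The fixed decomposition in (A) is replaced by one that moves with the point.

\begin{Thm}\label{split}
Let $p\geq q\geq2$ and let $f:D_{p,q}\to D_{p',q'}$ be a proper holomorphic map that extends continuously to an open set $U$ meeting $\partial D_{p,q}$. Then there is a $q'\times q'$ matrix $\Pi$ of rational functions, with $\Pi^2=\Pi$, such that $f\Pi$ is rational and
$$\big\|f(Z)|_{\ran\Pi(Z)}\big\|=1,\qquad \big\|f(Z)|_{\ker\Pi(Z)}\big\|<1$$
for all $Z$ in a dense open subset of $\partial D_{p,q}\cap U$.
\end{Thm}

Theorems \ref{rational} and \ref{split} both come from one lemma: the span of a holomorphic map along a family of affine slices depends rationally on the slice. This is a version of the rationality of moduli maps, due to Mok--Tsai \cite{MT92} and used in \cite{KMS,K23}. We prove it by linear algebra instead of pseudoconcavity. The use of spans of CR derivatives follows \cite{F89}. See \cite{MMZ03,Z99} for general analyticity and algebraicity theorems for smooth CR maps.

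The proof of Theorem \ref{ball} starts from the idea in \cite{L85,F86} of adding peak functions in orthogonal directions. We choose the directions orthogonal to high jets, so that the degrees grow by a fixed factor while the error shrinks by a factor as small as we please. The scheme is in the spirit of Nash \cite{N54} and K\"all\'en \cite{Ka78}. Errors are made into sums of squares by means of an integral operator, an idea of Catlin--D'Angelo \cite{CD96}. The map in Theorem \ref{counter} is a variant of D'Angelo's partial tensor product \cite{D88}; compare the generalized Whitney maps of Seo \cite{S15}.

Section 2 collects standard facts. Section 3 treats the moduli maps and Section 4 their boundary values. Section 5 contains the inductive step for maps between balls. The four theorems are proved in Section 6.

\section{Preliminaries}

\subsection{Domains of type one}
Let $M(p,q)$ be the space of complex $p\times q$ matrices, $p\geq q$. We write $\|Z\|$ for the operator norm and $|\cdot|$ for Euclidean and Hilbert--Schmidt norms. Then
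$$D_{p,q}=\{Z:\|Z\|<1\},\qquad S_0(D_{p,q})=\{Z:Z^*Z=I\}.$$
Give $\C^{q}\oplus\C^{p}$ the Hermitian form with matrix $J=\diag(-I_q,I_p)$, and let $V_Z$ be the column space of $\binom IZ$. If $Z^*Z=I$, then $V_Z^\perp=\{(Z^*y,y)\}$ has dimension $p$, and its null vectors are exactly those of $V_Z$. Hence, for such $Z$ and any subspace $W$,
\begin{equation}\label{radical}
V_Z\subset W\subset V_Z^\perp\quad\Longrightarrow\quad W\cap W^\perp=V_Z.
\end{equation}

Expanding the K\"ahler potential $-\log\det(I-Z^*Z)$ to fourth order gives the bisectional curvature at the origin, up to a positive constant:
\begin{equation}\label{curv}
R(x,\bar x,y,\bar y)=-|x^*y|^2-|xy^*|^2 .
\end{equation}
A holomorphic totally geodesic isometric embedding between bounded symmetric domains is rational in Harish-Chandra coordinates. Indeed, after composition with an automorphism it fixes the origin. It then commutes with the exponential maps, hence with the rotations $Z\mapsto e^{i\theta}Z$, and so it is linear.

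We use the following classical theorem \cite[Chapter IX, \S5]{BM48}.

\begin{Thm}\label{sep}
A holomorphic function on a polydisc which is rational in each variable, whenever the other variables are fixed, is rational.
\end{Thm}

\subsection{The sphere}
Let $\Sigma=\partial\B^n$, with invariant probability measure $\sigma$, and put $\delta(z,w)=|1-\langle z,w\rangle|$. Then $\delta^{1/2}$ is a metric on $\Sigma$, and $\sigma\{w:\delta(z,w)<t\}$ is comparable to $t^n$ for $0<t\leq2$ \cite[Propositions 5.1.2 and 5.1.4]{R80}. For an integer $d\geq1$, the weight $\omega_d=1+d\delta$ therefore satisfies
\begin{equation}\label{weight}
\omega_d(x,z)\leq2\,\omega_d(x,y)\,\omega_d(y,z),\qquad
\int_\Sigma\omega_d(z,w)^{-n-1}d\sigma(w)\leq C_nd^{-n}.
\end{equation}
Let $g$ be a holomorphic polynomial of degree at most $d$ with values in a Hilbert space, and put $\|g\|=\max_\Sigma|g|$. The maximum principle on lines through the origin gives
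\begin{equation}\label{growth}
|g(x)|\leq\|g\|\max(1,|x|)^d,\qquad x\in\C^n.
\end{equation}

\section{Induced moduli maps}

Write $D=D_{p,q}$. Let $\mathcal B$ be a finite-dimensional complex vector space. Let $X_j:\mathcal B\to M(p,q)$ be finitely many polynomial maps whose values together span $M(p,q)$. Denote by $L_j$ the holomorphic derivative in $Z$ in the direction $X_j(B)$. The $L_j$ commute.

For a matrix-valued holomorphic function $\Phi$ on $D$, let $W_i(B,Z)$ be the column space of the matrix $(L^\alpha\Phi)_{|\alpha|\leq i}$, and let $\rho_i$ be its maximal dimension on $\mathcal B\times D$. The sequence $\rho_i$ is nondecreasing and bounded.

Fix $i$ and a minor $\mu\not\equiv0$ of this matrix of size $\rho_i$. Where $\mu\neq0$, the columns of a unique matrix $H(B,Z)$ form a basis of $W_i$ and contain the identity block in the rows of the minor. By Cramer's rule, each entry of $H$ has the form $\nu/\mu$. Here $\nu$ and $\mu$ are polynomials in $B$ with coefficients holomorphic on $D$.

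\begin{Lem}\label{moduli}
If $\rho_i=\rho_{i+1}$, then $H$ is a rational function of $(B,Z)$.
\end{Lem}

\begin{proof}
Where $\mu\neq0$, the columns of $L_jH$ lie in $W_{i+1}=W_i$ and vanish in the rows of the minor. So $L_jh=0$ for every entry $h=\nu/\mu$ of $H$.

The points $B$ with $\mu(B,\cdot)\not\equiv0$ are dense. Choose such points $B_1,\dots,B_{pq}$, and indices $j_a$, so that the $X_{j_a}(B_a)$ form a basis of $M(p,q)$. Let $z_a$ be the corresponding linear coordinates, and let $\Delta\subset D$ be a polydisc on which no $\mu(B_a,\cdot)$ has a zero. Fix $a$ and expand
$$h=\sum_\alpha h_\alpha(Z)(B-B_a)^\alpha,\qquad Z\in\Delta .$$
The equation $L_{j_a}h=0$ expresses $\partial h_\alpha/\partial z_a$ as a constant linear combination of first derivatives of the $h_\gamma$ with $|\gamma|<|\alpha|$. By induction, each $h_\alpha$ is a polynomial in $z_a$.

Freeze the other coordinates of $Z$, and consider the equation
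$$Q\cdot\sum_\alpha h_\alpha(B-B_a)^\alpha=P$$
for polynomials $P,Q$ in $B$ of degrees at most those of $\nu,\mu$. This is a homogeneous linear system in finitely many unknowns, with coefficients in $\C(z_a)$. It has the nonzero solution $(\nu,\mu)$ over the field of meromorphic functions of $z_a$ on a disc. Hence it has a nonzero solution over $\C(z_a)$, and in that solution $Q\neq0$. Thus $h$ is rational in $(B,z_a)$. Since $a$ was arbitrary, Theorem \ref{sep} applies.
\end{proof}

\section{CR structures of two boundary orbits}

We use two families of directions. Each comes with a dense open subset $S$ of a boundary orbit, and a map $\beta:S\to\mathcal B$ satisfying $\beta(e^{i\theta}Z)=\beta(Z)$.

\subsection*{Case I: the Shilov boundary, $p>q$}
Write $Z=\binom{Z'}{Z''}$ with $Z'$ square. Let $\mathcal B=M(q,p-q)$ and $X_j(B)=\binom BIY_j$, where the $Y_j$ form a basis of $M(p-q,q)$. Put
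$$S=\{Z\in S_0(D):\det Z'\neq0\},\qquad\beta(Z)=-(Z''Z'^{-1})^*.$$
The map $\beta$ is antiholomorphic on $\{\det Z'\neq0\}$, and $Z^*X_j(\beta(Z))=0$ there. On $S$ we have $Z'-\beta Z''=(Z'^*)^{-1}$, and so
\begin{equation}\label{conj}
Z^*=(Z'-\beta Z'')^{-1}(I,\,-\beta).
\end{equation}

\subsection*{Case II: the hypersurface boundary, $q\geq2$}
Let $B=(b,c)$ range over $M(1,p-1)\times M(q-1,1)$, and put $v=(1,-b)$, $u=\binom1{-c}$. Let $X_j(B)=\binom bIY_j\,(c,\,I)$, where the $Y_j$ form a basis of $M(p-1,q-1)$. For fixed $B$ these span $\{X:vX=0,\ Xu=0\}$. Let $S$ consist of the matrices
\begin{equation}\label{param}
Z=e^{i\theta}\frac{v^*u^*}{|u||v|}+X,\qquad X=\binom bIY(c,\,I),\quad\|X\|<1,
\end{equation}
and put $\beta(Z)=(b,c)$. Thus $S$ is the set of matrices of norm one whose top singular value is simple and whose top singular vectors have nonzero first coordinates. It is open and dense in $\partial D$. A small displacement of $Z\in S$ in the directions $X_j(\beta(Z))$ stays in $S$.

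\medskip
In both cases the values of the $X_j$ span $M(p,q)$.

\begin{Lem}\label{unique}
Let $h$ be holomorphic on $\mathcal B\times D$. Suppose that $h(\beta(Z),tZ)\to0$ as $t\uparrow1$, locally uniformly on a nonempty open set $O\subset S$. Then $h\equiv0$.
\end{Lem}

\begin{proof}
For $Z\in O$, the function $\zeta\mapsto h(\beta(Z),\zeta Z)$ is holomorphic in the unit disc and tends to zero uniformly along an arc, so it vanishes. Hence $h(B,Z/2)$ vanishes on the graph of $\beta$ over $O$. It suffices to show that this graph is generic, that is, that its tangent spaces span $\mathcal B\times M(p,q)$ over $\C$.

In Case I the real dimension $2pq-q^2$ of the graph equals the ambient complex dimension, so we check total reality. Let $(d\beta(X),X)$ be a complex tangent vector. Since $X$ and $iX$ are tangent to $S$, we have $Z^*X=0$. Since $d\beta$ is antilinear, $d\beta(X)=0$, which means $X=ZZ'^{-1}X'$. Together these give $X=0$.

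In Case II, unitary changes of coordinates act holomorphically on $([u],[v],Z)$ and preserve the graph. So we may assume $b=0$, $c=0$ and $Z=\diag(1,Y)$. By \eqref{param}, the tangent vectors are the $(\dot b,\dot c,\dot Z)$ with
$$\dot Z=\begin{pmatrix}i\dot\theta&\dot bY-\dot c^*\\ Y\dot c-\dot b^*&\dot Y\end{pmatrix}.$$
Their complex span contains the parts linear and antilinear in $(\dot b,\dot c)$ separately. It is therefore the whole space.
\end{proof}

\begin{Cor}\label{boundary}
Suppose that the matrices $(L^\alpha\Phi)(\beta(Z),tZ)$, $|\alpha|\leq i$, converge as $t\uparrow1$, locally uniformly on a nonempty open set $O\subset S$. Let $W_i^\partial(Z)$ be the span of the columns of the limits. Then $\dim W_i^\partial=\rho_i$ on a dense open subset of $O$. If $\rho_i=\rho_{i+1}$, then on a dense open subset of $O$ the matrix $H$ is regular at $(\beta(Z),Z)$ and its columns there form a basis of $W_i^\partial(Z)$.
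\end{Cor}

\begin{proof}
All minors of size $\rho_i+1$ vanish in the limit. By Lemma \ref{unique}, the limit of $\mu$ is nonzero on a dense open set. When $H$ is rational, the same is true of a common denominator of its entries. At such points we pass to the limit in Cramer's rule.
\end{proof}

\section{Polynomial corrections on the sphere}

Fix $n\geq2$ and $k\geq1$, and put
$$s=k+1,\qquad m=2s+2,\qquad\kappa=m+n+2,\qquad K=2\kappa+5.$$
In this section $C$ denotes constants depending only on $n$ and $k$. Polynomials are holomorphic and Hilbert space valued unless stated otherwise.

For $\deg g\leq d$, put
$$\|g\|_d=\inf\sum_i(d_i/d)^{m/2}\|g_i\|,$$
the infimum being over finite decompositions $g=\sum g_i$ with $\deg g_i\leq d_i$ and $1\leq d_i\leq d$. Thus $\|g\|_d\leq\|g\|$. Let $J^l_\zeta g$ be the span of the vectors $\partial^\alpha g(\zeta)$, $|\alpha|<l$. Its dimension is at most $l^n$.

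\begin{Lem}\label{jets}
For every $\theta>0$ there is $l$ such that, for all $d$, all $g$ of degree at most $d$ and all $z,\zeta\in\Sigma$,
$$\dist(g(z),J^l_\zeta g)\leq\theta\,\|g\|_d\,\omega_d(z,\zeta)^{m+1}.$$
\end{Lem}

\begin{proof}
Take a decomposition $g=\sum g_i$. Put $a_i=(d_i/d)^{1/2}\leq1$, $\omega=\omega_d(z,\zeta)$, and
$$g_i(\zeta+\lambda(z-\zeta))=\sum_jc_{ij}\lambda^j .$$
Then $\sum_ic_{ij}\in J^l_\zeta g$ for $j<l$. Since
$|\zeta+\lambda(z-\zeta)|^2\leq1+2\delta(z,\zeta)(|\lambda|+|\lambda|^2)$,
\eqref{growth} bounds the displayed polynomial by $\|g_i\|\exp(a_i^2\omega(|\lambda|+|\lambda|^2))$. Cauchy's estimate on $|\lambda|=R/(a_i\omega)$ gives
$$|c_{ij}|\leq\|g_i\|\,e^{R+R^2}(a_i\omega/R)^j\qquad\text{for all }R>0.$$

With $R=1$ we obtain
$$\Big|g_i(z)-\sum_{j<m}c_{ij}\Big|\leq C(a_i\omega)^m\|g_i\|.$$
Indeed, if $a_i\omega\leq1/2$ we sum the tail, and otherwise we estimate each term on the left. With $R=2\omega$ and $l\geq m$ we obtain
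$$\Big|g_i(z)-\sum_{j<l}c_{ij}\Big|\leq2^{1-l}e^{6\omega^2}a_i^m\|g_i\|.$$
Summing over $i$,
$$\dist(g(z),J^l_\zeta g)\leq\min\big(C\omega^m,\,2^{1-l}e^{6\omega^2}\big)\|g\|_d.$$
The first bound suffices when $\omega\geq C/\theta$. The second suffices for the remaining $\omega$, once $l$ is large.
\end{proof}

For a given $d$ we use the peak polynomial
$$\psi(z,w)=\langle z,w\rangle^{2d}\Big(\frac1d\sum_{i=0}^{d-1}\langle z,w\rangle^i\Big)^{\kappa}.$$
Its terms have degrees between $2d$ and $(\kappa+2)d$ in $z$. On $\Sigma\times\Sigma$,
\begin{equation}\label{peak}
\psi(z,z)=1,\qquad|\psi|\leq3^\kappa\omega_d^{-\kappa},\qquad|\psi|\geq2^{-\kappa-1}\ \text{ if }\ \delta\leq\frac1{4d}.
\end{equation}
The upper bound comes from summing the geometric series. The lower bound comes from $|1-x^i|\leq i|1-x|$ for $|x|\leq1$.

\begin{Lem}\label{squares}
Let $E(z,w)=\overline{E(w,z)}$ be a scalar polynomial of degree at most $(\kappa+3)d$ in each of $z$ and $\bar w$. Suppose that $|E|\leq\eta\,\omega_d^{m+1}$ on $\Sigma\times\Sigma$, where $\eta>0$. Then there are a constant $0<c\leq C\eta$ and a polynomial $r$ of degree at most $Kd$ with
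$$|r(z)|^2=c+E(z,z),\qquad z\in\Sigma.$$
\end{Lem}

\begin{proof}
Let $\mathcal P\subset L^2(\sigma)$ be the space of scalar polynomials of degree at most $Kd$, with orthonormal basis $\{e_a\}$. Write
$$E(z,w)\psi(z,w)=\sum t_{ab}\,e_a(z)\overline{e_b(w)}.$$
The Hermitian matrix $(t_{ab})$ represents the integral operator on $\mathcal P$ with kernel $E\psi$. We have $|E\psi|\leq C\eta\,\omega_d^{-n-1}$. By Schur's test and \eqref{weight}, the operator has norm at most $\tau=C\eta d^{-n}$. So $\tau I+(t_{ab})$ is positive semidefinite, and therefore
$$\tau\sum|e_a(z)|^2+E(z,z)\psi(z,z)=|r(z)|^2$$
for some vector $r$ of elements of $\mathcal P$. By unitary invariance, $\sum|e_a|^2=\dim\mathcal P\leq Cd^n$ on $\Sigma$. Take $c=\tau\dim\mathcal P$.
\end{proof}

\begin{Pro}\label{step}
There is $C_0=C_0(n,k)\geq1$ such that for every $A\geq1$ there is $N$ with the following property. Let $d\geq1$ and $\varepsilon>0$. Let $g,r$ be polynomials of degree at most $d$ such that $g$ is $\C^N$-valued and
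$$\|g\|_d\leq A\varepsilon,\qquad\|r\|\leq\varepsilon .$$
Then there are a constant $c>0$ and polynomials $\phi,\tilde r$ of degree at most $Kd$ such that $\phi$ is $\C^N$-valued, $\phi$ has no terms of degree less than $2d$, and
\begin{gather*}
|g+\phi|^2+|\tilde r|^2=|g|^2+|r|^2+c\quad\text{on }\Sigma,\\
\|\phi\|\leq C_0\varepsilon,\qquad\|\tilde r\|\leq K^{-s}\varepsilon .
\end{gather*}
\end{Pro}

\begin{proof}
By scaling we may assume $\varepsilon=1$. Write $\omega=\omega_d$. Let $\theta>0$, to be fixed at the end, and take $l$ from Lemma \ref{jets}.

\emph{Step 1: localizing $r$.}
Choose a maximal set $\{\zeta_\nu\}\subset\Sigma$ with $\delta(\zeta_\mu,\zeta_\nu)\geq1/d$ for $\mu\neq\nu$. Partition $\Sigma$ into Borel sets $Q_\nu\subset\{\delta(\cdot,\zeta_\nu)<1/d\}$, and put $\omega_\nu(z)=\omega(z,\zeta_\nu)$. The sets $\{\delta(\cdot,\zeta_\nu)<1/(4d)\}$ are disjoint, so \eqref{weight} gives
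\begin{equation}\label{sum}
\sum_\nu\omega_\nu(z)^{-n-1}\leq C,\qquad z\in\Sigma.
\end{equation}
The number $\Lambda=\int|\psi(z,w)|^2d\sigma(w)$ does not depend on $z\in\Sigma$, and $\Lambda\geq d^{-n}/C$ by \eqref{peak}. If $r$ takes values in $\mathcal H$, define polynomials with values in $L^2(Q_\nu;\mathcal H)$ by
$$G_\nu(z)=\Lambda^{-1/2}\,\psi(z,\cdot)|_{Q_\nu}\,r(z).$$
Their terms have degrees between $2d$ and $(\kappa+3)d$. On $\Sigma$,
\begin{equation}\label{packets}
\sum_\nu|G_\nu|^2=|r|^2,\qquad|G_\nu|\leq C\omega_\nu^{-\kappa}.
\end{equation}

\emph{Step 2: moving the pieces into $\C^N$.}
Call $\mu\neq\nu$ neighbors if $\omega(\zeta_\mu,\zeta_\nu)\leq1/\theta$. By \eqref{sum}, each index has at most $C\theta^{-n-1}$ neighbors. Take $N\geq(C\theta^{-n-1}+2)l^n$. We can then choose, one after another, linear isometries
$$T_\nu:J^l_{\zeta_\nu}G_\nu\to\C^N$$
such that the range of $T_\nu$ is orthogonal to $J^l_{\zeta_\nu}g$ and to the range of $T_\mu$ for every earlier neighbor $\mu$. Let $P_\nu$ be the orthogonal projection onto $J^l_{\zeta_\nu}G_\nu$, and put
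$$\phi_\nu=T_\nu P_\nu G_\nu,\qquad\phi=\sum_\nu\phi_\nu .$$
Then $\phi$ has the required degrees. By \eqref{sum} and \eqref{packets}, $\|\phi\|\leq C_0$, with $C_0$ independent of $A$ and $\theta$.

\emph{Step 3: estimating the error.}
Define
\begin{align*}
E(z,w)={}&\sum_\nu\langle G_\nu(z),(1-P_\nu)G_\nu(w)\rangle-\sum_{\mu\neq\nu}\langle\phi_\nu(z),\phi_\mu(w)\rangle\\
&-\langle\phi(z),g(w)\rangle-\langle g(z),\phi(w)\rangle .
\end{align*}
This kernel is Hermitian, and by \eqref{packets} we have $E(z,z)=|g|^2+|r|^2-|g+\phi|^2$ on $\Sigma$.

Apply Lemma \ref{jets} to $g$, and also to $G_\nu$ with $(\kappa+3)d$ in place of $d$. Since $\phi_\nu(z)\perp J^l_{\zeta_\nu}g$, we get for $z,w\in\Sigma$
\begin{align*}
|\langle G_\nu(z),(1-P_\nu)G_\nu(w)\rangle|+|\langle\phi_\nu(z),g(w)\rangle|
&\leq CA\theta\,\omega_\nu(z)^{-\kappa}\omega_\nu(w)^{m+1}\\
&\leq CA\theta\,\omega_\nu(z)^{-n-1}\omega(z,w)^{m+1}.
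\end{align*}
The last term of $E$ is handled by symmetry. In the sum over $\mu\neq\nu$, neighbors contribute zero. For any other pair,
$$1/\theta<\omega(\zeta_\nu,\zeta_\mu)\leq4\,\omega_\nu(z)\,\omega(z,w)\,\omega_\mu(w),$$
and so
$$|\langle\phi_\nu(z),\phi_\mu(w)\rangle|\leq C\theta\,\omega(z,w)\,\omega_\nu(z)^{1-\kappa}\omega_\mu(w)^{1-\kappa}.$$
Summing with \eqref{sum} gives $|E|\leq CA\theta\,\omega^{m+1}$.

Lemma \ref{squares} now provides $c>0$ and $\tilde r$ with $|\tilde r(z)|^2=c+E(z,z)\leq CA\theta$ on $\Sigma$. Fix $\theta$ so that $CA\theta\leq K^{-2s}$. Then $\theta$, $l$ and $N$ depend only on $n$, $k$ and $A$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{ball}}
Keep the notation of Section 5. Take $A=2C_0K^s$ and the corresponding $N$. Put $d_j=K^j$ and $\varepsilon_j=K^{-sj}$. Start from $g_0=0$, $r_0=1$. Apply Proposition \ref{step} to $(g_j,r_j,d_j,\varepsilon_j)$ to obtain $g_{j+1}=g_j+\phi_j$ and $r_{j+1}$. The hypotheses hold at every stage, because $m/2=s+1$ and
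$$\|g_j\|_{d_j}\leq\sum_{i<j}K^{(i+1-j)(s+1)}C_0K^{-si}\leq C_0K^s\varepsilon_j\sum_{h\geq0}K^{-h}\leq A\varepsilon_j .$$

By \eqref{growth}, $|\phi_j|\leq eC_0\varepsilon_j$ on the ball of radius $1+1/d_{j+1}$. Cauchy's estimates then give
$$\|\phi_j\|_{C^k(\overline{\B}{}^n)}\leq C\varepsilon_jd_{j+1}^k\leq CK^{-j}.$$
So $g=\sum\phi_j$ is holomorphic on $\B^n$ and $C^k$ on its closure, and $g(0)=0$.

On $\Sigma$, the functions $|g_j|^2+|r_j|^2$ are constants $1=\gamma_0<\gamma_1<\cdots$. Since $r_j\to0$, we have $|g|^2=\gamma:=\lim\gamma_j$ on $\Sigma$. Hence $\gamma^{-1/2}g$ is a proper map $\B^n\to\B^N$. Moreover $g\neq g_j$ for every $j$, since $|g_j|^2\leq\gamma_j<\gamma$ on $\Sigma$.

Suppose that $Qg=P$ for polynomials $P$ and $Q$, with $Q\neq0$ scalar. Then $P-Qg_j=Q(g-g_j)$ is nonzero and vanishes to order at least $2d_j$ at the origin. For large $j$ it is a polynomial of degree less than $2d_j$, a contradiction. So $g$ is not rational.
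\qed

\subsection{Proof of Theorem \ref{counter}}\label{sec-counter}
We first choose a non-rational holomorphic map $g:D_{p,q}\to\C^N$, of class $C^k$ on the closure, such that
$$g(0)=0,\qquad|g|\leq1,\qquad|g|=1\ \text{ on }S_0(D_{p,q}).$$
For any $p\geq q$, we can apply the map of Theorem \ref{ball}, with $n=p$, to the first column of $Z$. For $p=q$ there is an elementary choice with $N=2$:
$$g(Z)=\zeta\,\big(e^\zeta/3,\ e^{h(\zeta)}\big),\qquad\zeta=\det Z.$$
Here $h$ is holomorphic on the unit disc and $2\operatorname{Re}h=\log(1-|e^\zeta|^2/9)$ on the circle. These boundary values are real analytic, so this $g$ is holomorphic near $\overline D_{q,q}$.

Identify $\C^{q'}$, $q'=pq$, with $M(q,p)$. Identify $\C^{p'}$, $p'=p^2-1+N$, with the orthogonal sum of the traceless $p\times p$ matrices and $\C^N$. Define the linear map $f(Z):\C^{q'}\to\C^{p'}$ by
\begin{equation}\label{example}
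f(Z)X=\Big(ZX-\frac{\tr(ZX)}pI_p,\ \ \frac{\tr(ZX)}{\sqrt p}\,g(Z)\Big).
\end{equation}
Then $f$ is as regular as $g$ and is not rational. Also
$$|f(Z)X|^2=|ZX|^2-\tfrac1p|\tr(ZX)|^2\,(1-|g(Z)|^2).$$
So $f$ sends Shilov boundary into Shilov boundary, and $\|f(Z)\|\leq\|Z\|$. Take unit vectors $u\in\C^q$ and $a\in\C^p$ with $|Zu|=\|Z\|$ and $a\perp Zu$. Then $X=ua^*$ has $\tr(ZX)=0$ and $|ZX|=\|Z\|$. Hence $\|f(Z)\|=\|Z\|$, and $f$ is proper.

We have $f(0)=0$. The differential $A_Z=df_0(Z)$ is given by \eqref{example} with $g$ replaced by $0$. Thus
$$A_Y^*A_ZX=Y^*ZX-\tfrac1p\tr(ZX)\,Y^*.$$
For matrix units $Y=E_{ia}$ and $Z=E_{jb}$ with $i\neq j$, this operator is $X\mapsto-\frac1pX_{bj}E_{ai}$. Consider a nonzero subspace of $M(q,p)$ invariant under all $A_Y^*A_Z$. It contains some $X$ with some $X_{bj}\neq0$. So it contains all $E_{ai}$ with $i\neq j$, and then also all $E_{aj}$. It is therefore the whole space.

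Now suppose that $f=\imath\circ(F_1\times F_2)$ as in (A). Let $T_1,T_2\subset M(p',q')$ be the images under $d\imath$ of the tangent spaces of the two factors at $\imath^{-1}(0)$. Then $A_Z\in T_1+T_2$ for all $Z$. Mixed bisectional curvatures of a product vanish, and $\imath$ is totally geodesic. So \eqref{curv} gives
$$x^*y=0,\qquad xy^*=0\qquad(x\in T_1,\ y\in T_2).$$
Consequently $E=\sum_{x\in T_1}\ran x^*$ is annihilated by $T_2$ and is invariant under all $A_Y^*A_Z$. Thus $E=0$ or $E=\C^{q'}$.

If $E=0$, then $\Omega_1'$ is a point and $F_1$ is not proper. If $E=\C^{q'}$, then $\Omega_2'$ is a point and $f=\imath\circ F_1$ is rational. Both are contradictions.
\qed

\begin{Rem}
For the elementary example with $p=q$, the null space $L_P$ of \cite[\S5]{K23} is the graph of $f(P)$ over $\{X:\tr(PX)=0\}$. This hyperplane moves with $P$, so the parallelism of the spaces $M_P$ claimed in \cite[Lemma 5.4]{K23} fails. Our examples have $q'\geq2q$. They do not conflict with \cite{KMS} or with the statement of \cite[Corollary 1.3]{K23}.
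\end{Rem}

\subsection{Proof of Theorem \ref{rational}}
Use Case I with $\Phi=\binom If$, and put $\ell=p'-q'+1$. Corollary \ref{boundary} applies on $S\cap U$ for $i\leq\ell$.

Let $\mathcal L_j$ be the $(1,0)$ vector field with direction $X_j(\beta(Z))$. It annihilates $Z^*Z$, so it is tangent to $S$. It also annihilates the antiholomorphic maps $\beta$ and $f^*$. Differentiating $f^*f=I$ along $S\cap U$ therefore gives
$$f(Z)^*\,(L^\alpha f)(\beta(Z),Z)=\mathcal L^\alpha(f^*f)=0,\qquad1\leq|\alpha|\leq\ell .$$
Hence
$$V_{f(Z)}\subset W_i^\partial(Z)\subset V_{f(Z)}^\perp,\qquad i\leq\ell .$$
By Corollary \ref{boundary}, $q'=\rho_0\leq\dots\leq\rho_\ell\leq p'$. So $\rho_i=\rho_{i+1}$ for some $i<\ell$. On a dense open subset of $S\cap U$, the space $W_i^\partial(Z)$ then has the basis $H=H(\beta(Z),Z)$, whose entries are rational in $Z$ and $\bar Z$.

By \eqref{radical}, $\binom I{f(Z)}=H\Gamma$, where $\Gamma$ is the unique solution of the linear system
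$$H^*JH\,\Gamma=0,\qquad(I_{q'},\,0)\,H\,\Gamma=I_{q'}.$$
By Cramer's rule, $f(Z)$ is a rational function of $Z$ and $\bar Z$ on a nonempty open set $O\subset S\cap U$. Substitute \eqref{conj} for $\bar Z$. We obtain polynomials $P(B,Z)$ and $Q(B,Z)\not\equiv0$, with $Q$ scalar, such that
$$Q(\beta(Z),Z)f(Z)=P(\beta(Z),Z),\qquad Z\in O.$$
By Lemma \ref{unique}, $Q(B,Z)f(Z)=P(B,Z)$ on $\mathcal B\times D$. Fixing $B$ with $Q(B,\cdot)\not\equiv0$ shows that $f$ is rational.
\qed

\subsection{Proof of Theorem \ref{split}}
The vectors $e\in\C(Z)^{q'}$ for which $fe$ is rational form a $\C(Z)$-subspace. Let $\Pi$ be any $\C(Z)$-linear projection onto it. Then $f\Pi$ is rational.

Use Case II with $\Phi=\binom{f^t}{-I_{p'}}$, and fix $i$ with $\rho_i=\rho_{i+1}$. The matrix $H$ is rational and contains an identity block. So the solutions of $x^tH=0$ have a rational basis
$$x_a=(e_a,e_a')(B,Z)\in\C^{q'}\times\C^{p'},$$
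valid wherever $H$ is regular. Since $x_a^t\Phi=0$, we have $fe_a=e_a'$. Fixing a generic $B$ shows that
\begin{equation}\label{fixed}
\Pi(Z)\,e_a(B,Z)=e_a(B,Z)
\end{equation}
as rational functions.

For $Z\in S\cap U$, consider the piece of the affine space through $Z$ with directions $X_j(\beta(Z))$ that lies near $Z$. It is contained in $\partial D\cap U$. On it, $f$ is the uniform limit of the holomorphic maps $f(t\,\cdot)$ as $t\uparrow1$. By Cauchy's estimates, Corollary \ref{boundary} applies on $S\cap U$, and the limits in it are the derivatives of $\Phi$ along this piece.

Let $Z$ lie in the dense open set given by the corollary, and assume that $\Pi$ is regular at $Z$. By Lemma \ref{unique}, such points still form a dense open set. Suppose that $|f(Z)e|=|e|$. On the affine piece through $Z$, the holomorphic map $fe$ attains its maximal modulus at $Z$, so it is constant. Thus $(e,f(Z)e)$ annihilates $W_i^\partial(Z)$ and is a linear combination of the $x_a(\beta(Z),Z)$. By \eqref{fixed}, $\Pi(Z)e=e$.

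So every vector whose length is preserved by $f(Z)$ lies in $\ran\Pi(Z)$. Since $f$ is proper, $\|f(Z)\|=1$, and there is a nonzero such vector. This gives both assertions.
\qed

\end{document}
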